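\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfk}{\mathsf{k}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial_b}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
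\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Analytic torsions on general contact manifolds]
{Analytic Torsions associated with the Rumin Complex on General Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the analytic torsion of the Rumin complex with the Ray--Singer torsion on contact manifolds that need not be Sasakian. The torsion function always vanishes at the origin. In dimension three, the logarithm of the ratio of the two torsion metrics is an explicit multiple of the Chern--Hamilton energy, so the metrics agree exactly in the Sasakian case. On every contact manifold of higher dimension, the ratio takes all positive values.
\end{abstract}

\maketitle

\subsection*{Introduction}
Let $(M,H)$ be a closed cooriented contact manifold of dimension $2n+1$, and let $F\ne0$ be a flat unitary vector bundle on $M$. The complex $(\E^\bullet,d_\R)$ of Rumin \cite{Rum94} computes $H^\bullet(M;F)$. Its differentials have order one, apart from $D=d_\R^n$, which has order two. As in \cite{Rum00,Kit20}, we use the rescaled differentials $d_\E^k=a_kd_\R^k$, where $a_n=1$ and $a_k=|n-k|^{-1/2}$ otherwise.

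By a \emph{pair} $(\theta,J)$ we mean a positive contact form and a compatible almost complex structure on $H$. A pair has a Reeb field $T$ and a metric $g=d\theta(-,J-)+\theta^2$. It is \emph{Sasakian} if $J$ is integrable and $\LT J=0$. The Rumin Laplacian on $\E^k$ is
\[
\Delta^k=(d_\E^{k-1}d_\E^{k-1\,\dagger})^{m_{k-1}}+(d_\E^{k\,\dagger}d_\E^k)^{m_k},
\qquad m_n=1,\quad m_k=2\ \ (k\ne n).
\]
The contact analytic torsion function and the contact analytic torsion are
\[
\kappa_\E(s)=\sum_{k=0}^n(-1)^{k+1}(n+1-k)\,\zeta(\Delta^k)(s),
\qquad 2\log T_\E=\kappa_\E'(0),
\]
where each zero eigenvalue contributes $1$ to $\zeta(\Delta^k)$.

On the line $\bigotimes_k(\det H^k(M;F))^{(-1)^{k+1}}$ we have the contact metric $\|\ \|_\E=T_\E|\ |_{L^2(\E)}$. We also have the Ray--Singer metric $\|\ \|_\dR=T_\dR|\ |_{L^2(\Omega)}$, which does not depend on $g$. Here the cohomologies are identified through the isomorphism of complexes $(\E^\bullet,d_\R)\to(\E^\bullet,d_\E)$ that multiplies $\E^k$ by $\nu_k=a_0\cdots a_{k-1}$. We study
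\[
\A(\theta,J):=\log\bigl(\|\ \|_\E/\|\ \|_\dR\bigr).
\]
The Cheeger--M\"uller theorem would extend to the Rumin complex if $\A$ were always zero.

Kitaoka \cite{Kit20} proved that $\kappa_\E(0)=0$ and $T_\E=(4\pi)^{n+1}=n!\,T_\dR$ on the standard sphere. He later treated lens spaces \cite{Kit22}, and recently all compact Sasakian manifolds \cite{Kit26}, where
\[
T_\E=T_\dR\prod_{k=0}^n\bigl((n-k)!\bigr)^{(-1)^k\dim H^k(M;F)} .
\]
The constants $\nu_k$ absorb these factorials, so his formula says that $\A=0$ for Sasakian pairs. The CR Seifert case in dimension three is due to Rumin and Seshadri \cite{RS12}. See \cite{Rum24,Hen26} for further computations in the presence of a circle action. For arbitrary pairs, Albin and Quan \cite{AQ22} showed that $\A$ is the integral of a local invariant. That invariant was not determined, and to our knowledge it was not known whether $\A$ can be nonzero.

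Our first result removes the Sasakian hypothesis from the vanishing at the origin.

\begin{theorem}\label{thm:kappa}
On every closed contact manifold, $\kappa_\E(0)=0$ for every pair and every $F$. The same holds for the torsion function of the unscaled complex $(\E^\bullet,d_\R)$.
\end{theorem}

Rumin and Seshadri \cite{RS12} proved this for $n=1$ and left the general case open. It is a short consequence of \cite{AQ22}, which seems to have gone unnoticed. Our main results concern $\A$ itself.

\begin{theorem}\label{thm:three}
On every closed contact manifold of dimension three,
\[
\A(\theta,J)=\frac{\log2}{64\pi^2}\,\rk F\int_M|\LT J|^2\,\theta\wedge d\theta ,
\]
where $|\LT J|^2=\tr_H\bigl((\LT J)^2\bigr)$. In particular $\|\ \|_\E\ge\|\ \|_\dR$, with equality if and only if $(\theta,J)$ is Sasakian.
\end{theorem}

The integral is the energy of Chern and Hamilton \cite{CH85}. In terms of the Tanaka--Webster torsion, $|\LT J|^2=8|A_{11}|^2$. The theorem thus evaluates the local correction whose existence was shown in \cite[Corollary 3.8]{RS12}. On $S^3$ with $F$ trivial, the two $L^2$ metrics agree and $T_\dR$ equals the volume. Hence the formula $T_\E=(4\pi)^2$ of \cite{Kit20} extends as follows.

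\begin{corollary}
For every contact structure on $S^3$, every pair, and trivial $F$ of rank one,
\[
T_\E=\vol(S^3,g)\cdot2^{\|\LT J\|_{L^2}^2/64\pi^2}.
\]
For the Rossi spheres $(\theta,J_\eps)$ of \S\ref{sec:three}, $T_\E=(4\pi)^2\,4^{\sinh^2\eps}$.
\end{corollary}

In higher dimensions the equality fails as well, and there is no inequality in either direction.

\begin{theorem}\label{thm:high}
Let $n\ge2$.
\begin{enumerate}
\item Fix a pair on any closed contact manifold of dimension $2n+1$, and a nonempty open set $U$. Then $\A$ takes every real value on the pairs that agree with the given one outside $U$.
\item There are a Heisenberg nilmanifold of dimension $2n+1$, a Sasakian pair $(\theta,J)$ on it, and a function $\phi$, such that $\A(e^{\delta\phi}\theta,J)$ changes sign at $\delta=0$. Thus integrability of $J$ does not imply $\A=0$.
\end{enumerate}
\end{theorem}

Consequently there is no closed contact manifold on which $\|\ \|_\E$ is independent of the pair. For $n\ge2$ we compute one entry of the Hessian of $\A$, and we do not obtain a closed formula for $\A$. We also do not decide whether $\LT J=0$ alone implies $\A=0$ when $n\geq 2$.

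In \S\ref{sec:complex} we collect the variation formula and the decomposition of forms on Sasakian circle bundles, and we prove Theorem \ref{thm:kappa}. In \S\ref{sec:three} we compute the second variation of $\A$ on $S^3$ and deduce Theorem \ref{thm:three}. In \S\ref{sec:heis} we compute a mixed second variation on Heisenberg nilmanifolds. Theorem \ref{thm:high} follows in \S\ref{sec:proof}.

\section{The Rumin complex}\label{sec:complex}

\subsection{The Rumin complex on contact manifolds}
Let $\Omega_H$ be the space of horizontal forms, $d_b$ the horizontal part of $d$, $L=d\theta\wedge$ and $\Lambda=L^\dagger$. For $k\le n$, the space $\E^k$ is the quotient of $\Omega^k$ by the ideal generated by $\theta$ and $d\theta$. A pair identifies it with the primitive horizontal $k$-forms. For $k<n$, $d_\R u$ is then the primitive part of $d_bu$. For $k=n$ we have $Du=d(u+\theta\wedge u')$, where $u'$ is chosen so that the result is divisible by $\theta$. The Hodge star exchanges $\E^k$ and $\E^{2n+1-k}$. The complex does not depend on the pair; only its inner products do.

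We use two facts from \cite[\S3]{RS12}. They are proved for general Rockland complexes, and hence for $d_\E$, in \cite[\S2]{Hal22}.

First, the heat kernel of $\Delta^k$ has a small time expansion on the diagonal. Its constant term $p^k$ is an endomorphism-valued density. It is a universal polynomial in the curvature and torsion of the Tanaka--Webster--Tanno connection and their covariant derivatives, and it is unchanged when $\theta$ is multiplied by a constant. Let $\Delta^{-s/2}$ act as the identity on $\ker\Delta$. For a bundle endomorphism $\alpha$, the function $\Tr(\alpha(\Delta^k)^{-s/2})$ continues meromorphically, with value $\int_M\tr(\alpha p^k)$ at $s=0$. All of this depends smoothly on parameters.

Second, suppose that along a family of pairs the derivative of the $L^2$ inner product is $(\alpha\,\cdot,\cdot)$. Then
\begin{equation}\label{eq:var}
\dot\A=\sum_{k=0}^n(-1)^{k+1}\int_M\tr(\alpha p^k).
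\end{equation}
For the family $e^{\delta\phi}\theta$ we have $\alpha=(n+1-k)\phi$ on $\E^k$. In particular,
\begin{equation}\label{eq:scale}
\A(K\theta,J)=\A(\theta,J)+\kappa_\E(0)\log K\qquad(K>0\text{ constant}).
\end{equation}

\subsection{The torsion function at the origin}
The theorem of Albin and Quan \cite[Corollary 3]{AQ22} is the following. Let $\|\ \|_\R$ be the metric defined by the unscaled complex. Then $\log(\|\ \|_\R/\|\ \|_\dR)$ is the integral over $M$ of a universal polynomial in the local invariants of $g$.

We say that a local invariant has weight $w$ if it is multiplied by $K^{-w/2}$ under $\theta\mapsto K\theta$.

\begin{proposition}\label{prop:local}
We have $\kappa_\E(0)=0$. Moreover $\A=\rk F\int_MP\,d\vol_g$, where $P$ is a universal polynomial local invariant of weight $2n+2$.
\end{proposition}

\begin{proof}
Let $z_k(s)$ be the zeta function of the nonzero spectrum of $\Delta^k$ on coexact forms. Then
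\[
\zeta(\Delta^k)=\dim H^k+z_{k-1}+z_k ,
\]
so each $z_k$ is regular at $0$ by induction. Multiplying $d^k_\R$ by $a_k$ multiplies $z_k(s)$ by $a_k^{-2m_ks}$. Hence $\zeta(\Delta^k)(0)$ is the same for both complexes. Comparing the derivatives at $0$ and the $L^2$ metrics, we get
\[
\log\frac{\|\ \|_\E}{\|\ \|_\R}=\sum_{k=0}^{2n+1}(-1)^{k+1}\zeta(\Delta^k)(0)\log\nu_k .
\]
This is local, as was observed in \cite{AQ22}. Since $F$ is locally trivial as a flat Hermitian bundle, we can write $\A=\rk F\sum_w\int_MP_w\,d\vol_g$. The sum is finite and $P_w$ has weight $w$. By \eqref{eq:scale},
\[
\kappa_\E(0)\log K=\rk F\sum_w\bigl(K^{n+1-w/2}-1\bigr)\int_MP_w\,d\vol_g
\]
for all $K>0$. The function $\log K$ and the powers of $K$ are linearly independent. So $\kappa_\E(0)=0$, and only $w=2n+2$ contributes to $\A$.
\end{proof}

Since the values $\zeta(\Delta^k)(0)$ do not depend on the scaling, this also proves Theorem \ref{thm:kappa}. By \eqref{eq:var} and Proposition \ref{prop:local}, the bundle $F$ enters $\A$ only through its rank. We take $F=\mathbb C$ from now on.

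\subsection{The Rumin complex on Sasakian circle bundles}
Let $M$ be a circle bundle over a compact K\"ahler manifold $B$, with K\"ahler form $d\theta$ and fibres of length $2\pi$. Extend $\Delta$ to $\Omega_H$ by requiring that it commute with $L$. Rumin \cite[\S2]{Rum24} showed that $\Delta$ then preserves the bidegree and commutes with $\partial_b$, $\db$, $L$ and their adjoints. The Lefschetz decomposition of $\Omega_H$ contains $n+1-k$ copies of $\E^k$. Hence \eqref{eq:var} gives
\begin{equation}\label{eq:conf}
\frac{d}{d\delta}\Big|_{\delta=0}\A(e^{\delta\phi}\theta,J)=-\Str_{\Omega_H}(\phi\,\Delta^{-s/2})\big|_{s=0}.
\end{equation}

For $\tau\in\mathbb Z$, let $\Omega_\tau(B)\subset\Omega_H$ be the subspace where $\LT=\sqrt{-1}\tau$. Fix $\tau>0$. On forms of bidegree $(p,q)$, put
\[
\sfh=n-p-q,\qquad \sfb=\frac{\Delta_{\partial_b}+\Delta_{\db}}{2\tau},\qquad
\Box=\frac{\Delta_{\db}}\tau,\qquad \C=\sfb-\frac{p-q}2 .
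\]
The K\"ahler identities (\cite{Rum00}, or \cite[Proposition 3.12]{Kit26}) read
\begin{gather*}
\partial_b^2=\db^2=\{\partial_b,\db^\dagger\}=0,\qquad
\{\partial_b,\db\}=-\sqrt{-1}\tau L,\qquad \Box=\sfb-\sfh/2,\\
[L,\partial_b]=[L,\db]=0,\qquad
[\Lambda,\partial_b]=\sqrt{-1}\,\db^\dagger,\qquad[\Lambda,\db]=-\sqrt{-1}\,\partial_b^\dagger .
\end{gather*}
Thus $\partial_b$, $\db$, $L$, their adjoints, $\sfh$ and $\sfb$ span a Lie superalgebra $\g\cong\mathfrak{sl}(2|1)$. The operators $\partial_b$, $\db$, $L$ shift $\sfb$ by $\frac12$, $-\frac12$, $0$ respectively. The operator $\C$ is elliptic on $B$ and commutes with $\g$. Therefore each eigenspace of $\C$ is an orthogonal sum of finite-dimensional irreducible $\g$-modules.

Such a module $V$ is generated by a vector $u$ of lowest degree with $\sfh u=ru$ and $\sfb u=bu$. We call $(b,r)$ the \emph{type} of $V$. As $\partial_b^\dagger$, $\db^\dagger$ and $\Lambda$ kill $u$, we have $r\ge0$ and
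\begin{equation}\label{eq:norms}
\|\db u\|^2=\tau(b-r/2)\|u\|^2,\qquad\|\partial_bu\|^2=\tau(b+r/2)\|u\|^2 .
\end{equation}
We call $V$ \emph{long} if $b>r/2$, and \emph{short} if $b=r/2$. Set
\[
\chi_r(z)=\frac{z^r-z^{-r}}{z-z^{-1}},\qquad\Theta(t,z)=z+z^{-1}-2\cosh(t/2).
\]
The next lemma is a reformulation of known facts; compare \cite{Kit20,Kit26,Rum24}.

\begin{lemma}\label{lem:mult}
If $V$ is short, then $\Delta=\tau^2$ on $V$. If $V$ is long, then $r\ge1$, $\Box>0$ on $V$, $\sdim V=0$, and
\begin{equation}\label{eq:char}
\Delta|_V=\Bigl(\frac{2\tau b}r\Bigr)^2,\qquad
\str_V(e^{-t\sfb}z^{\sfh})=(-1)^{n-r}e^{-tb}\chi_r(z)\Theta(t,z).
\end{equation}
\end{lemma}

\begin{proof}
The forms $\partial_bu$ and $\db u$ are primitive. If $r=0$, they vanish for degree reasons, so $b=0$. All such $u$ satisfy $d_\E^\dagger u=0$ and $Du=\theta\wedge\LT u$, which gives $\Delta u=\tau^2u$. If $r\ge1$, then $d_\E^\dagger u=0$ and $d_\E^\dagger d_\E u=r^{-1}d_b^\dagger d_bu=(2\tau b/r)u$. This gives the eigenvalue on $V$, since $\Delta$ commutes with $\g$.

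Let $V$ be long. It is spanned by the images of $u$, $\partial_bu$, $\db u$, $\partial_b\db u$ under powers of $L$. Hence $\Box\ge b-r/2>0$. So $(V,\db)$ is acyclic and $\sdim V=0$. The primitive vectors of $V$ are spanned by $u$, $\partial_bu$, $\db u$ and the primitive part of $\partial_b\db u$. The first three are nonzero by \eqref{eq:norms}. The last is nonzero exactly when $r\ge2$, because $\sdim V=0$. The supercharacter is therefore
\[
(-1)^{n-r}e^{-tb}\bigl(\chi_{r+1}-2\cosh(t/2)\chi_r+\chi_{r-1}\bigr),
\]
which is \eqref{eq:char}.
\end{proof}

\section{The second variation on the three-sphere}\label{sec:three}

\subsection{The Rossi spheres}
Give $S^3\subset\mathbb C^2$ the contact form $\theta=\sqrt{-1}(\bar\partial-\partial)|z|^2$, which has volume $16\pi^2$. There is an $SU(2)$-invariant orthonormal frame $X$, $Y=J_0X$ of $H$ with
\[
[X,Y]=-T,\qquad[T,X]=-Y,\qquad[T,Y]=X .
\]
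Put $X_\eps=e^{\eps/2}X$ and $Y_\eps=e^{-\eps/2}Y$, and define $J_\eps$ by $J_\eps X_\eps=Y_\eps$. The endomorphism $\LT J_\eps$ has eigenvalues $\pm2\sinh\eps$, so
\begin{equation}\label{eq:energy}
\int_{S^3}|\LT J_\eps|^2\,\theta\wedge d\theta=128\pi^2\sinh^2\eps .
\end{equation}

Write $u\in\E^1$ as $(u_1,u_2)=(u(X_\eps),u(Y_\eps))$. Then $Du=d(u+u'\theta)$ with $u'=Y_\eps u_1-X_\eps u_2$, and
\[
Du(T,X_\eps)=Tu_1-X_\eps u'+e^\eps u_2,\qquad
Du(T,Y_\eps)=Tu_2-Y_\eps u'-e^{-\eps}u_1 .
\]
The symmetric operator $\D_\eps=d_\E d_\E^\dagger-*D$ satisfies $\D_\eps^2=\Delta^1$, and the formulas above give
\begin{equation}\label{eq:D}
\D_\eps=-e^\eps X^2-e^{-\eps}Y^2+\begin{pmatrix}-e^{-\eps}&2T\\-2T&-e^{\eps}\end{pmatrix}.
\end{equation}
In \eqref{eq:var} we have $\alpha=0$ on $\E^0$ and $\alpha=\diag(1,-1)$ on $\E^1$. Therefore
\[
\frac{d^2}{d\eps^2}\Big|_{\eps=0}\A(\theta,J_\eps)=Z(0),\qquad
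Z(s):=\frac d{d\eps}\Big|_{\eps=0}\Tr\bigl(\alpha|\D_\eps|^{-s}\bigr).
\]

\subsection{Calculation of the variation}
The irreducible representation of $SU(2)$ of dimension $N\ge1$ occurs $N$ times in $L^2(S^3)$. It has a basis $v_m$, indexed by $m\in I_N=\{1-N,3-N,\dots,N-1\}$, such that
\[
Tv_m=\frac{\sqrt{-1}\,m}2v_m,\qquad-(X^2+Y^2)v_m=\lambda_mv_m,\qquad\lambda_m:=\frac{N^2-1-m^2}4 .
\]
By \eqref{eq:D}, the vector $v_m\otimes(1,\pm\sqrt{-1})$ is an eigenvector of $\D_0$ with the nonzero eigenvalue $\lambda_{m\pm2}$. The endomorphism $\alpha$ interchanges these two vectors. We have $\dot\D=(Y^2-X^2)+\alpha$, and the first summand preserves the sign $\pm$.

Put $f(x)=|x|^{-s}$, and let $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. First order perturbation theory gives, for $\re s$ large,
\[
Z(s)=2\sum_{N\ge1}NZ_N(s),\qquad Z_N(s)=\sum_{m\in I_N}f[\lambda_{m+2},\lambda_{m-2}].
\]

\begin{lemma}\label{lem:log2}
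$Z(0)=4\log2$.
\end{lemma}

\begin{proof}
Let $N\ge4$, and put $h(m)=f(\lambda_m)-f(\lambda_2)$, an even function of $m$. Since $\lambda_{m+2}-\lambda_{m-2}=-2m$, we have $Z_N=-\sum_{m\in I_N}h(m+2)/m$; here and below, a term $0/0$ is read as a limit. Shifting $m$ by $2$ and symmetrizing, we obtain
\begin{equation}\label{eq:ZN}
Z_N=\frac12\sum_{m\in I_N}f[\lambda_m,\lambda_2]-\frac{h(N+1)}{N-1}-\frac{h(N-1)}{N+1}.
\end{equation}
Note that $|\lambda_{N\pm1}|=(N\pm1)/2$. With $\sigma=\re s$, formula \eqref{eq:ZN} shows that the series for $Z$ converges for $\sigma>1$.

The following estimates are locally uniform in the region $-\frac14<\sigma<\frac32$, $s\ne1$. The last two terms of \eqref{eq:ZN} add up to
\[
2\cdot4^sN^{-1-2s}-2^{1+s}N^{-1-s}+O(N^{-5/2}).
\]
For the first term, let $\varphi_s(y)=(y^{-s}-1)/(y-1)$ and $x=m/N$. Then
\[
f[\lambda_m,\lambda_2]=\lambda_2^{-1-s}\varphi_s(\lambda_m/\lambda_2),\qquad\lambda_m/\lambda_2=1-x^2+O(N^{-2}).
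\]
Write
\[
\varphi_s(1-x^2)=-(2-2x)^{-s}-(2+2x)^{-s}+\psi_s(x).
\]
Both $\varphi_s'(1-x^2)$ and $\psi_s''(x)$ are $O((1-x^2)^{-\sigma-1})$. The points $x$ are the midpoints of $N$ equal subintervals of $[-1,1]$. We apply the midpoint rule to $\psi_s$. To the other two terms we apply
\[
\sum_{q=0}^{N-1}(q+\tfrac12)^{-s}=(2^s-1)\zeta(s)+\frac{N^{1-s}}{1-s}+O(N^{-1-\sigma}).
\]
The result is
\[
\sum_{m\in I_N}\varphi_s(\lambda_m/\lambda_2)=N\beta_0(s)-2(N/4)^s(2^s-1)\zeta(s)+O\bigl((N^{\sigma-1}+N^{-1})\log N\bigr),
\]
where $\beta_0(s)=\frac12\int_{-1}^1\psi_s\,dx-2\cdot4^{-s}/(1-s)$. In particular $\beta_0(0)=0$.

Since $\lambda_2=(N^2-5)/4$, we conclude that
\[
NZ_N=2\cdot4^s(\beta_0(s)+1)N^{-2s}-2^{1+s}N^{-s}-4(2^s-1)\zeta(s)N^{-1-s}+R_N(s)
\]
with $R_N(s)=O(N^{-3/2}\log N)$. Define $R_N$ by the same formula for $N\le3$. As $Z_N(0)=0$, we have $R_N(0)=0$ for every $N$. Summing over $N$ and letting $s\to0$,
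\[
\tfrac12Z(0)=2\zeta(0)-2\zeta(0)-4\lim_{s\to0}(2^s-1)\zeta(s)\zeta(1+s)=2\log2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
In dimension three, the scalar invariants of weight $4$ are spanned by $R^2$, $|A_{11}|^2$ and divergences, where $R$ is the Tanaka--Webster curvature; see \cite[\S3]{RS12}. By Proposition \ref{prop:local}, there are universal constants $C_1$, $C_2$ with
\[
\A=\int_M\bigl(C_1R^2+C_2|\LT J|^2\bigr)\,\theta\wedge d\theta .
\]
On the standard sphere, $R\ne0$ and $\LT J=0$, while $\A=0$ by \cite{Kit20}. So $C_1=0$. Now \eqref{eq:energy} and Lemma \ref{lem:log2} give $256\pi^2C_2=4\log2$. Finally, $J$ is automatically integrable in dimension three, so $\LT J=0$ is the Sasakian condition. \qed

\section{The second variation on Heisenberg nilmanifolds}\label{sec:heis}

Let $n\ge2$ and $\eta>0$. Consider the torus $\Sigma=\mathbb R^2/(\frac{2\pi}\eta\mathbb Z\times3\eta\mathbb Z)$ with the symplectic form $dx\wedge dy$, of area $6\pi$. Give it the K\"ahler metrics
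\[
e^{-\eps\phi}dx^2+e^{\eps\phi}dy^2,\qquad\phi=\cos\eta x .
\]
Let $\Sigma'$ be a product of $n-1$ flat square tori of area $2\pi$. Let $M$ be the Heisenberg nilmanifold that is a circle bundle over $B=\Sigma\times\Sigma'$, with $d\theta$ the K\"ahler form. We obtain Sasakian pairs $(\theta,J_\eps)$ on $M$, and $(\theta,J_0)$ is flat. This section proves the following.

\begin{proposition}\label{prop:mixed}
There is a constant $\gamma_n>0$ such that, as $\eta\to\infty$,
\[
\frac{\partial^2}{\partial\delta\,\partial\eps}\Big|_{\delta=\eps=0}\A(e^{\delta\phi}\theta,J_\eps)=-3\gamma_n(\eta^2/2)^{n+1}+O(\eta^{2n}).
\]
\end{proposition}

Throughout, $S=\sinh(t/2)$ and $c=\coth(t/2)$.

\subsection{Reduction to the torus $\Sigma$}
Fix $\tau>0$. As a $\g$-module, $\Omega_\tau(B)$ is the completed graded tensor product of $\Omega_\tau(\Sigma)$ and $\Omega_\tau(\Sigma')$. Consider one factor of $\Sigma'$. On functions and on $2$-forms, $\sfb$ has the eigenvalues $\frac12,\frac32,\dots$, each with multiplicity $\tau$. On the two types of $1$-forms these eigenvalues are shifted by $\pm\frac12$. Hence
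\begin{equation}\label{eq:flat}
\Str_{\Omega_\tau(\Sigma')}(e^{-t\sfb}z^\sfh)=\Bigl(\frac{\tau\,\Theta(t,z)}{2S}\Bigr)^{n-1}.
\end{equation}

The next lemma is an instance of the modified supertrace of Geer and Patureau-Mirand \cite{GP08}. We give a direct proof.

\begin{lemma}\label{lem:partial}
Let $V_1\subset\Omega_\tau(\Sigma)$ and $V_2\subset\Omega_\tau(\Sigma')$ be irreducible, and put $\Psi=(\Delta/\tau^2)^{-s/2}$. There is a number $w$ such that
\[
\str_{V_1\otimes V_2}\bigl((A\otimes1)\Psi\bigr)=w\,\str_{V_1}A
\]
for every endomorphism $A$ of $V_1$. If $V_1$ is short, then $w=\sdim V_2$. If $V_1$ is long, of type $(b_1,1)$, then every irreducible component of $V_1\otimes V_2$ is long, and
\[
w=\bigl(b_1^2-\tfrac14\bigr)\sum_{(b,r)}(-1)^{n-r}\frac{r\,(2b/r)^{-s}}{b^2-r^2/4},
\]
where the sum runs over the types of these components, with multiplicity.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mult}, $\Psi$ preserves $V_1\otimes V_2$, and it commutes with $\g$. So the left side vanishes when $A$ is a supercommutator with an element of $\g$. By Schur's lemma it is a multiple of $\str A$.

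If $V_1$ is short, then $\sdim V_1=\pm1$. Take $A=1$. Since $\Psi=1$ on short components and long components have superdimension zero, we get $w=\sdim V_2$.

Let $V_1$ be long, and write a subscript $1$ for operators acting on the first factor. Then $\Box\ge\Box_1>0$, so all components are long. Put
\[
Q=\db/\sqrt\tau,\qquad\sfk=Q\Box^{-1},\qquad\sfk_1=Q_1\Box_1^{-1}.
\]
Both $\sfk$ and $\sfk_1$ have anticommutator $0$ with $Q$ and $1$ with $Q^\dagger$. Therefore
\[
\{Q,\sfk_1\sfk^\dagger\sfk_1^\dagger\}=\sfk_1\sfk^\dagger-\sfk_1\sfk_1^\dagger,\qquad
\{Q^\dagger,\sfk\sfk_1\sfk^\dagger\}=\sfk_1\sfk^\dagger-\sfk\sfk^\dagger .
\]
It follows that $\str(\sfk_1\sfk_1^\dagger\Psi)=\str(\sfk\sfk^\dagger\Psi)$.

A long module $V$ splits into pairs $(v,Qv)$ of eigenvectors of $\Box$ and $\sfh$. This shows that $\str_V(\sfk\sfk^\dagger)=-\str_V(\sfh\Box^{-1})$. Now apply $z\partial_z$ to \eqref{eq:char} at $z=e^{t/2}$, where $\Theta=0$. We get
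\[
\str_V(\sfh e^{-t\Box})=(-1)^{n-r}e^{-tb}(e^{rt/2}-e^{-rt/2}).
\]
Integration in $t$ gives $\str_V(\sfk\sfk^\dagger)=-(-1)^{n-r}r/(b^2-r^2/4)$. In the same way, $\str_{V_1}(\sfk_1\sfk_1^\dagger)=-1/(b_1^2-\frac14)$. Taking $A=\sfk_1\sfk_1^\dagger$ proves the formula.
\end{proof}

Define $e_r(t)$ by $\Theta^{n-1}=\sum_{r=1}^ne_r(t)\chi_r(z)$, and put
\[
m_{s,r}(t)=2\sum_{i\ge0}\frac{(rt/2)^{s+2i+1}}{\Gamma(s+2i+2)},\qquad
K_s(t)=(2S)^{1-n}\sum_{r=1}^ne_r(t)\,m_{s,r}(t).
\]
For $b>r/2$ and $\re s>-2$, termwise integration gives
\begin{equation}\label{eq:laplace}
\int_0^\infty m_{s,r}(t)e^{-bt}dt=\frac{r\,(2b/r)^{-s}}{b^2-r^2/4}.
\end{equation}
The function $t^{n-2-s}K_s(t)$ is smooth on $[0,\infty)$ and entire in $s$. As $t\to\infty$, we have $e_r=O(e^{(n-r)t/2})$ and $m_{s,r}=O(e^{rt/2})$. So $K_s=O(e^{t/2})$, locally uniformly in $s$.

\begin{lemma}\label{lem:reduce}
Let $\vartheta_\tau(t)=\Str_{\Omega_\tau(\Sigma)}(\phi\,e^{-t\C})$. For $\re s$ large,
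\[
\Str_{\Omega_\tau(B)}(\phi\,\Delta^{-s/2})=\tau^{n-1-s}\int_0^\infty K_s(t)\bigl(\partial_t^2-\tfrac14\bigr)\vartheta_\tau(t)\,dt .
\]
\end{lemma}

\begin{proof}
We sum Lemma \ref{lem:partial} over $V_1$ and $V_2$, taking for $A$ the compression of $\phi$ to $V_1$.

Setting $z=e^{t/2}$ in \eqref{eq:flat} shows that $\sum\sdim V_2=0$. So the short $V_1$ contribute nothing to the left side. They contribute nothing to the right side either, because $\C=\pm\frac12$ on them.

On a long $V_1$ we have $\C=b_1>\frac12$. By \eqref{eq:char} and \eqref{eq:flat}, the components of $V_1\otimes\Omega_\tau(\Sigma')$ with a given $r$ satisfy
\[
\sum(-1)^{n-r}e^{-tb}=\tau^{n-1}e^{-tb_1}(2S)^{1-n}e_r(t).
\]
By \eqref{eq:laplace}, the sum of the numbers $w$ over all $V_2$ is therefore
\[
\tau^{n-1}\bigl(b_1^2-\tfrac14\bigr)\int_0^\infty K_s(t)e^{-tb_1}dt .
\]
Multiply by $\tau^{-s}\str_{V_1}A$ and sum over $V_1$. All sums and integrals converge absolutely when $\re s$ is large.
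\end{proof}

For fixed $\tau$ and small $\eps$, the eigenvalues $\pm\frac12$ of $\C$ do not move and the others stay above $1$. So we may differentiate this formula in $\eps$. A dot denotes the derivative at $\eps=0$.

\subsection{Calculation on the torus $\Sigma$}
Put
\[
\rho=\frac{\eta^2}{2\tau},\qquad\beta=c-\frac{\cosh(u-t/2)}S\quad(0\le u\le t),\qquad I_j(t)=\int_0^t\beta^jdu .
\]
The function $\beta$ vanishes at $u=0$ and $u=t$, and $0\le\beta\le\tanh(t/4)$. It satisfies
\begin{equation}\label{eq:beta}
\beta_u^2=1-2c\beta+\beta^2,\qquad\beta_{uu}=\beta-c,\qquad2\partial_t\beta=1-c\beta ,
\end{equation}
where the last derivative is taken with $u-t/2$ fixed.

\begin{lemma}\label{lem:heat}
$\displaystyle\bigl(\partial_t^2-\tfrac14\bigr)\dot\vartheta_\tau(t)=\frac{3\tau}2\cdot\frac{\rho^3}{8S^3}\int_0^t\beta^2e^{-\rho\beta}du .$
\end{lemma}

\begin{proof}
The connection on $\Sigma$ is $(\partial_x,\partial_y-\sqrt{-1}\tau x)$. Fourier expansion in $y$ identifies the functions in $\Omega_\tau(\Sigma)$ with $3\tau$ copies of $L^2(\mathbb R_\xi)$. On the $l$-th copy, $\phi=\cos(\sqrt{2\rho}\,\xi+2\pi l/3\tau)$. In unit frames, the operators $\db/\sqrt\tau$ and $\partial_b/\sqrt\tau$ on functions become
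\[
D_\pm=(e^{\eps\phi/2}\partial_\xi\pm e^{-\eps\phi/2}\xi)/\sqrt2 .
\]
Let $\sfH=\frac12(\xi^2-\partial_\xi^2)$ and $\sfP(\phi)=\frac12\{\sfH,\phi\}-\xi^2\phi$. The operator $\C$, its value at $\eps=0$, and its derivative are as follows:
\[
\begin{array}{llll}
\text{bidegree }(0,0),(1,1):&D_+^\dagger D_++\frac12,&\sfH,&\sfP(\phi)-\frac12\rho\phi,\\[2pt]
\text{bidegree }(0,1):&D_+D_+^\dagger+\frac12,&\sfH+1,&\sfP(\phi)-\frac12\xi\phi',\\[2pt]
\text{bidegree }(1,0):&D_-D_-^\dagger-\frac12,&\sfH-1,&\sfP(\phi)+\frac12\xi\phi'.
\end{array}
\]
Put $W=e^{\sqrt{-1}\sqrt{2\rho}\,\xi}$ and $\langle A\rangle=\tr(W^\dagger e^{-u\sfH}Ae^{-(t-u)\sfH})$. We apply Duhamel's formula and sum over $l$. The terms containing $W$ twice or $W^\dagger$ twice cancel, since $3\tau$ does not divide $2$. The two remaining terms are equal, by the reflection $\xi\mapsto-\xi$. Thus
\[
\dot\vartheta_\tau=\frac{3\tau}2\int_0^t\bigl\langle4S^2\,\sfP(W)+\rho W+\sinh t\cdot\xi W'\bigr\rangle\,du .
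\]
Mehler's formula gives
\[
\tr\bigl(e^{-\sqrt{-1}k\xi}e^{-u\sfH}e^{\sqrt{-1}k'\xi}e^{-(t-u)\sfH}\bigr)
=\frac1{2S}\exp\Bigl(-\frac c4(k^2+k'^2)+\frac{c-\beta}2kk'\Bigr).
\]
So $\langle W\rangle=e^{-\rho\beta}/2S$. Differentiating in $k'$ and in $t$, we find
\begin{gather*}
\langle\xi W'\rangle=-\rho\beta\langle W\rangle,\qquad
\langle\xi^2W\rangle=\tfrac12(c-\rho\beta^2)\langle W\rangle,\\
\langle\{\sfH,W\}\rangle=(c+\rho-\rho c\beta)\langle W\rangle .
\end{gather*}
Together with \eqref{eq:beta} and $\sinh t=2S^2c$, this yields
\begin{equation}\label{eq:thetadot}
\dot\vartheta_\tau=\frac{3\tau}2\cdot\frac\rho{2S}\int_0^t(1+2S^2\beta_u^2)e^{-\rho\beta}du .
\end{equation}

Let $j\ge1$. Integration by parts gives $j\int_0^t\beta^{j-1}\beta_u^2du=cI_j-I_{j+1}$. With \eqref{eq:beta} we obtain
\[
I_j'=\tfrac j2(I_{j-1}-cI_j)=\tfrac{j+1}2(cI_j-I_{j+1}).
\]
The last expression for $I_j'$ is also valid for $j=0$. Since $c^2-1=S^{-2}=-2c'$, it follows that
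\[
I_j''=\frac{j(j+1)}{4S^2}I_j,\qquad I_j'-cI_{j-1}'=-\frac j{2S^2}I_{j-1}.
\]
The coefficient of $\frac{3\tau}2(-1)^{j-1}\rho^j/(j-1)!$ in \eqref{eq:thetadot} is
\[
\frac{I_{j-1}}{2S}+\frac{2SI_j'}{j(j+1)} .
\]
The operator $\partial_t^2-\frac14$ sends it to
\[
\frac{j(j-1)+2}{8S^3}I_{j-1}-\frac{cI_{j-1}'}{2S}+\frac{I_j'}{2S}=\frac{(j-1)(j-2)}{8S^3}I_{j-1}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\subsection{The value at the origin}

\begin{lemma}\label{lem:sign}
We have $K_0=0$, and $(-1)^n\partial_sK_s(t)|_{s=0}>0$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $m_{0,r}=2\sinh(rt/2)=2S\chi_r(e^{t/2})$, we have $K_0=(2S)^{2-n}\Theta(t,e^{t/2})^{n-1}=0$. Next,
\[
\partial_sm_{s,r}(t)\big|_{s=0}=-2\int_0^\infty\frac{\sin(rtv/2)}{1+v^2}\,dv ,
\]
because both sides have Laplace transform $-r\log(2b/r)/(b^2-r^2/4)$. Put $N_t(v)=2\cosh(t/2)-2\cos(tv/2)$. Evaluating $\Theta^{n-1}$ at $z=e^{\sqrt{-1}tv/2}$ gives
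\[
\sum_re_r(t)\sin(rtv/2)=\sin(tv/2)\,(-N_t(v))^{n-1}=\frac{(-1)^{n-1}}{nt}\,\partial_v\bigl(N_t(v)^n\bigr).
\]
An integration by parts now gives
\[
(-1)^n\partial_sK_s(t)\big|_{s=0}=\frac4{nt(2S)^{n-1}}\int_0^\infty\bigl(N_t(v)^n-N_t(0)^n\bigr)\frac{v\,dv}{(1+v^2)^2}.
\]
This is positive, since $N_t(v)\ge N_t(0)>0$ and the first inequality is strict for almost every $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
By \eqref{eq:conf}, the mixed derivative is minus the value at $s=0$ of
\[
\sum_{\tau\in\mathbb Z}\frac d{d\eps}\Big|_{\eps=0}\Str_{\Omega_\tau(B)}(\phi\,\Delta^{-s/2}).
\]
On $\Omega_0(B)$, the operator $\Delta$ is a natural elliptic differential operator of the $2n$-dimensional K\"ahler manifold $B$. The linearization of its constant heat coefficient at the flat metric is a constant coefficient operator of order $2n$, and the volume of $B$ does not depend on $\eta$. So the term $\tau=0$ is regular at $s=0$, with value $O(\eta^{2n})$.

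The terms $\tau$ and $-\tau$ are equal, by complex conjugation. By Lemmas \ref{lem:reduce} and \ref{lem:heat}, the terms with $\tau\ne0$ add up to
\begin{equation}\label{eq:sum}
3\sum_{\tau\ge1}\tau^{n-s}\int_0^\infty K_s(t)\,\frac{\rho^3}{8S^3}\int_0^t\beta^2e^{-\rho\beta}du\,dt .
\end{equation}
Expand the factor multiplying $K_s(t)$ in powers of $\rho$, up to order $n+1$. The remainder is at most $\rho^{n+2}I_{n+1}/S^3$ in absolute value. Now $I_j/t^{j+1}$ is smooth at $t=0$, and $I_j\le t$. So the contribution of the remainder to \eqref{eq:sum} is holomorphic for $\re s>-1$. It vanishes at $s=0$ because $K_0=0$. The rest of \eqref{eq:sum} is
\[
3\sum_{j=3}^{n+1}(\eta^2/2)^j\zeta(s+j-n)\,\Phi_j(s),\qquad
\Phi_j(s)=\frac{(-1)^{j-1}}{8(j-3)!}\int_0^\infty K_s(t)\frac{I_{j-1}(t)}{S^3}\,dt .
\]
The integrand of $\Phi_j$ decays exponentially, and it equals $t^{s+j-n-1}$ times a function that is smooth at $t=0$. Hence $\Phi_j$ is meromorphic with at most simple poles. Its residue at $s=0$ is a Taylor coefficient of a multiple of $K_0=0$, so $\Phi_j$ is regular there. The terms with $j\le n$ thus contribute $O(\eta^{2n})$.

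The integral $\Phi_{n+1}(s)$ converges for $\re s>-1$, and $\Phi_{n+1}(0)=0$. Therefore $\zeta(s+1)\Phi_{n+1}(s)$ has at $s=0$ the value
\[
\gamma_n:=\Phi_{n+1}'(0)=\frac1{8(n-2)!}\int_0^\infty(-1)^n\partial_sK_s(t)\big|_{s=0}\,\frac{I_n(t)}{S^3}\,dt .
\]
It is positive by Lemma \ref{lem:sign}.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:proof}
Fix $\eta$ so large that the mixed derivative in Proposition \ref{prop:mixed} is nonzero.

Along the Sasakian family $(\theta,J_\eps)$, the density $p^k$ preserves the bidegree, while the endomorphism $\alpha$ in \eqref{eq:var} shifts it by $\pm(1,-1)$. So $\A(\theta,J_\eps)$ is constant. The constant is zero by Proposition \ref{prop:local}, since $(\theta,J_0)$ is flat. For small $\eps\ne0$, the derivative of $\A(e^{\delta\phi}\theta,J_\eps)$ at $\delta=0$ is nonzero. This proves (2).

We also see that the Hessian of $\A(e^{\delta\phi}\theta,J_\eps)$ at the origin has a zero diagonal entry and a nonzero off-diagonal entry. It is therefore indefinite. To prove (1), we move this Hessian into a small ball.

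Let $(\theta_0,J_0)$ be the flat left-invariant pair on the Heisenberg group $\mathbb H$. Every pair on $\mathbb H$ can be written as $(e^\Upsilon\theta_0,J_0e^\mu)$, with $\mu$ symmetric and anticommuting with $J_0$. Put $v=(\Upsilon,\mu)$. For compactly supported $v$, let $\mathcal F(v)$ be the integral of the right side of \eqref{eq:var} along the path $\eps v$, $0\le\eps\le1$. This makes sense because the densities $p^k$ are local. The functional $\mathcal F$ is invariant under left translations. It is also invariant under dilations, since $p^k$ is unchanged by constant rescalings of $\theta$. The same two invariances show that $p^k=0$ for the flat pair. Hence
\[
\mathcal F(\eps v)=\eps^2\int_{\mathbb H}q(v)+O(\eps^3),
\]
where $q(v)$ is a quadratic expression, with constant coefficients, in finitely many left-invariant derivatives of $v$. On a nilmanifold, the integral of the same expression is half the Hessian of $\A$.

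By indefiniteness, there are $v_+$ and $v_-$, each equal to $\cos\eta x$ times a left-invariant section, such that the trigonometric polynomials $q(v_\pm)$ have mean values $q_+>0>q_-$. Take a nonzero real $\chi\in C_c^\infty(\mathbb H)$, and let $\chi_R$ be its dilate by the factor $R$. The left-invariant derivatives of $\chi_R$ are $O(R^{-1})$, so
\[
\int_{\mathbb H}q(\chi_Rv_\pm)=R^{2n+2}\Bigl(q_\pm\int_{\mathbb H}\chi^2+o(1)\Bigr)\qquad(R\to\infty).
\]
Taking $R$ large and then $\eps$ small, we obtain compactly supported $w_\pm=\eps\chi_Rv_\pm$ with $\mathcal F(w_+)>0>\mathcal F(w_-)$.

Now let $M$, the pair and $U$ be as in (1). Choose a Darboux chart inside $U$. By cutting off $v$, change the pair inside the chart so that it is flat on a smaller ball. After dilation and translation, any number $N$ of copies of $w_\pm$ fit into this ball with disjoint supports. By \eqref{eq:var}, inserting them changes $\A$ by $N\mathcal F(w_\pm)$. So $\A$ is unbounded above and below on the pairs that agree with the given one outside $U$. Any two such pairs are joined by a smooth path of such pairs, and $\A$ is continuous along it. Hence $\A$ takes every real value. \qed

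\end{document}
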